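\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cay}{\mathsf{Cay}}
\newcommand{\nh}{\mathsf{nh}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dist}{\mathrm{dist}}
\def\proofof#1{\medbreak\noindent{\bf Proof of #1.} }
\def\QED{\qed\medskip}

\title{The optimal rates in ``sparse implies thin''\\ and in quantitative indistinguishability}
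\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a nonamenable Cayley graph $G$, let $c(G,\eta)$ be the least density of a factor of IID percolation with $\eta$-non-hyperfinite clusters, and let $M(G,\eta)$ be the largest number of indistinguishability classes of such clusters. Cs\'oka, Mester and Pete showed that positivity of $c$ is equivalent to finiteness of $M$, and proved both for free groups. Fr\c{a}czyk extended this to exact groups. We study how these functions behave as $\eta\to0$.

We prove that $M$ and $1/c$ are both $\exp(\Theta(1/\eta))$ on every nonamenable group of finite Assouad--Nagata dimension, such as hyperbolic groups and mapping class groups, and on nonamenable linear groups over global fields. This also holds for weak factors of IID.

This rate is not universal. On every nonamenable Cayley graph, $\log M$ and $\log(1/c)$ lie between constant multiples of $\eta^{-1}$ and $\eta^{-2}$, and the whole range occurs: for each $\alpha\in[1,2]$, there is a Cayley graph on which both equal $\eta^{-\alpha+o(1)}$.
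\end{abstract}

\section{Introduction and results}

Let $G=\Cay(\Gamma,S)$ be the Cayley graph of an infinite group, where $S=S^{-1}$ has $d$ elements, the edges are the pairs $\{x,xs\}$, and $o$ is the identity. An {\bf invariant site percolation} is a random set $\omega\subset\Gamma$ whose law is preserved by left translations. Its {\bf density} is $\P(o\in\omega)$, its connected components are its {\bf clusters}, and $\mathcal C_o$ is the cluster of $o$. It is a {\bf factor of IID (FIID)} if it is an equivariant measurable function of independent uniform labels on the vertices, and a {\bf weak FIID} if it is a weak limit of FIIDs. We use the Mass Transport Principle freely; see \cite{LP}.

A {\bf cut} of $\omega$ is a random subset $Y\subset\omega$, jointly invariant with $\omega$ and possibly using extra randomness, such that all clusters of $\omega\setminus Y$ are finite. Put
\[
\cut(\omega):=\inf_Y\P(o\in Y),\qquad \nh(\omega):=\cut(\omega)/\P(o\in\omega).
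\]
This is the {\bf non-hyperfiniteness} $\nh(\mathcal C_o)$ of \cite{CMP}, since a unimodular subset of $\mathcal C_o$ can be sampled independently in each cluster. An {\bf indistinguishability class} of $\omega$, or simply a class, is the union of the clusters that belong to a given atom of the $\sigma$-field of translation-invariant events, under the law of $\mathcal C_o$ given $o\in\omega$. In Bernoulli percolation, the infinite clusters form a single class \cite{LySch}. For any FIID, Chifan and Ioana \cite{ChI} proved that the non-hyperfinite clusters fall into countably many classes.

Cs\'oka, Mester and Pete \cite{CMP} introduced quantitative forms of this theorem, whose best constants are
\begin{align*}
c(G,\eta)&:=\inf\big\{\P(o\in\omega):\ \omega\text{ is a FIID with }\nh(\omega)\ge\eta\big\},\\
M(G,\eta)&:=\sup\big\{\text{number of classes of $\omega$ with }\nh\ge\eta:\ \omega\text{ is a FIID}\big\}.
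\end{align*}
Their property (SiT), ``sparse implies thin'', says that $c(G,\eta)>0$ for all $\eta>0$, and (qI) says that $M(G,\eta)<\infty$. They proved that these are equivalent to each other and to the variant (qSI) for strong indistinguishability. Non-hyperfinite classes are automatically strongly indistinguishable \cite{ChI}, \cite[Corollary 1.11]{CMP}, so $M(G,\eta)$ is the best constant in (qSI), too.

They also proved (SiT) for regular trees, where their entropy computation gives $c\ge\exp(-C/\eta)$. Fr\c{a}czyk \cite{Fr} then proved it for all {\bf exact groups}, that is, groups with property (A); his theorem is stated without a rate. On non-exact groups, (SiT) fails for weak FIIDs \cite{JMPW}, \cite[Theorem 1.3]{CMP}.

Our main result finds the order of $\log M$ and $\log(1/c)$ for a large family of groups, and determines which exponents are possible in general.

\begin{theorem}[The rates in (SiT), (qI) and (qSI)]\label{t.main}
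Let $G$ be a $d$-regular Cayley graph of a nonamenable group $\Gamma$.
\begin{itemize}
\item[{\bf (a)}] There is $a=a(G)>0$ such that, for all small $\eta>0$,
\[
\frac a\eta\le\log M(G,\eta)\le\log\frac1{c(G,\eta)}\le\frac{49d^2}{\eta^2}.
\]
\item[{\bf (b)}] Suppose that $\Gamma$ is a subgroup of a finitely generated group of finite Assouad--Nagata dimension, or a discrete subgroup of $\SL_n(\R)$, or a linear group over a global field. Then, as $\eta\to0$,
\[
\log M(G,\eta)\asymp\log\frac1{c(G,\eta)}\asymp\frac1\eta.
\]
The same holds if $M$ and $c$ are defined using weak FIIDs.
\item[{\bf (c)}] For every $\alpha\in[1,2]$, there is a nonamenable Cayley graph $G$ for which both $\log M(G,\eta)$ and $\log(1/c(G,\eta))$ equal $\eta^{-\alpha+o(1)}$ as $\eta\to0$.
\end{itemize}
\end{theorem}

Part (b) covers all non-elementary hyperbolic groups \cite{BDS} and the nonamenable mapping class groups \cite{Hume}. It shows in particular that the bound of \cite{CMP} for trees has the right order. The upper bound in (a) needs no exactness (compare \cite[Question 1.5]{CMP}). It is the easiest of our estimates, and the main work is in (b) and (c).

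Part (b) comes from an inequality that makes Fr\c{a}czyk's theorem effective on every exact group. Let $A_G(\theta)$ be the least value of $\log|F|$ over finite sets $F\subset\Gamma$ for which there are probability measures $w_x$ on $xF$, $x\in\Gamma$, with $\|w_x-w_y\|_1\le\theta$ for all neighbours $x,y$. Property (A) means that $A_G(\theta)<\infty$ for all $\theta>0$. A similar profile, with the radius of $F$ in place of its size, was studied by Nowak \cite{Now}.

\begin{theorem}[Thinness from the property (A) profile]\label{t.profile}
Every weak FIID $\omega$ of density $\eps>0$ on a $d$-regular Cayley graph $G$ satisfies, for all $\theta>0$,
\[
\nh(\omega)\le 2d\theta+(d+1)\,e^{4A_G(\theta)}\,\eps^{1/256}.
\]
\end{theorem}

The proof only needs to split finite pieces of the percolation. It therefore extends the degree bound of \cite{CMP} from regular trees to forests inside arbitrary Cayley graphs.

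\begin{corollary}[Sparse forests are thin]\label{c.forest}
Let $\omega$ be a FIID of density $\eps\in(0,1)$ on any $d$-regular Cayley graph $G$, and let $H$ be a jointly invariant subforest of $G$ with vertex set $\omega$. Then $\E(\deg_H(o)\mid o\in\omega)\le2+C_d/\log(1/\eps)$.
\end{corollary}

Here is the idea, with $L=\log(1/\eps)$. As in \cite{CHV} and in the entropy support maps of \cite{Fr}, we reveal the IID bits in a random order. This gives each $x\in\omega$ a probability measure $p_x$ on $\Gamma$, which records where the evidence for $x\in\omega$ was found. For neighbours, these measures differ by about $L^{-1/2}$, which gives the exponent 2. However, they stay close up to distances of order $L$. Property (A) cannot be applied invariantly to an infinite cluster, but it can be applied inside finite pieces. We therefore alternate between splitting pieces with property (A) and merging them with the $p_x$, and this improves $L^{-1/2}$ to $L^{-1}$.

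For groups acting properly on a product of $n\le L$ trees, the worst case turns out to be $\sqrt n/L$, up to a logarithm. The square root has the same origin as in Raz's counterexample to strong parallel repetition \cite{Raz,Barak}. We keep the degrees bounded by taking semidirect products with expanders, as in \cite{ALW}. We then let $n$ grow with the scale in a diagonal product, in the style of \cite{Neu,BZ}.

We have not found the leading constant in (b), or removed the $o(1)$ in (c).

\begin{question}
Does $\eta\log(1/c(G,\eta))$ converge on every non-elementary hyperbolic group? Does the conclusion of (b) hold for all finitely generated nonamenable linear groups?
\end{question}

Section~\ref{s.general} compares $M$ with $1/c$ and proves the lower bound in (a). It uses one estimate, \eqref{e.univ}, from Section~\ref{s.reveal}, which is independent of it and contains the general upper bounds. Part (c) is proved in Section~\ref{s.trees}.

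\section{Proofs of the general comparison and of the lower bound}\label{s.general}

Cuts can be coupled conditionally independently, given the percolations. Hence, for jointly invariant $\omega$ and $\omega'$,
\begin{equation}\label{e.lip}
\cut(\omega)\le\cut(\omega')+\P(o\in\omega\setminus\omega').
\end{equation}
For the same reason, $\cut$ is additive over countable invariant decompositions of $\omega$ into unions of clusters. In Section~\ref{s.reveal} we show that every FIID of density $\eps\in(0,1)$ satisfies
\begin{equation}\label{e.univ}
\nh(\omega)\le 7d\big/\sqrt{\log(1/\eps)}.
\end{equation}
The clusters that lie in no class can be divided into FIIDs of arbitrarily small density, so they contribute nothing to $\cut(\omega)$. Consequently, {\it a FIID with $\nh>\eta$ has a class with $\nh>\eta$}.

The next statement makes the argument of \cite[Theorem 1.1]{CMP} quantitative.

\begin{proposition}\label{p.compare}
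If some FIID on $G$ has $\nh\ge3\eta$, then
\[
\Big\lfloor\frac{\eta}{(2d+2)\,c(G,3\eta)}\Big\rfloor\le M(G,\eta)\le\frac1{c(G,\eta)}.
\]
The upper bound also holds for the weak FIID versions of $M$ and $c$.
\end{proposition}

\proofof{Proposition~\ref{p.compare}} The classes of a (weak) FIID are disjoint. They are factors of it, so they are (weak) FIIDs themselves. This gives the upper bound.

For the lower bound, note that $c(G,3\eta)>0$ by \eqref{e.univ}, and take a FIID with $\nh\ge3\eta$ and density $\eps\le2c(G,3\eta)$. Take $k=\lfloor\eta/((d+1)\eps)\rfloor$ independent copies, and delete from each copy the vertices within distance 1 of another copy. Each copy loses density at most $\eta\eps$. By \eqref{e.lip}, we obtain $k$ disjoint, non-adjacent FIIDs with $\nh\ge2\eta$.

In one of them, choose a class with $\nh>\eta$. Its clusters share a critical value $p_c\in(0,1)$ for site percolation. Keep each of its vertices independently with probability $p<1$, where $p$ is so close to 1 that $\nh>\eta$ persists, and again choose a class with $\nh>\eta$. The new critical value is at least $p_c/p>p_c$. By iterating, we find infinitely many critical values inside each of the $k$ FIIDs. We may thus choose one such sub-percolation in each, with $k$ distinct critical values. Their union is a FIID with $k$ classes, each with $\nh>\eta$.\QED

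\proofof{Theorem~\ref{t.main}~(a)} By \eqref{e.univ} and Proposition~\ref{p.compare}, it suffices to show that $c(G,\eta)\le e^{-a/\eta}$ for some $a>0$ and all small $\eta$.

Let $P$ be the transition operator of simple random walk, and $\rho=\|P\|<1$. Let $R$ be large, $u=8\rho^R$, and let $U$ be Bernoulli$(u)$ site percolation. Join distinct $x,y\in U$ by a {\it link} with probability $P^R(x,y)/\rho^R\le1$, independently. Give each link a uniformly chosen geodesic between its endpoints, which has at most $R+1$ vertices. Given $o\in U$, the expected number of links at $o$ is $8(1-P^R(o,o))$. By mass transport, the expected number of chosen geodesics through a given vertex is at most $4u(R+1)$.

We simultaneously discard three kinds of links.
\begin{itemize}
\item Links that lie on a cycle of links. Given $o\in U$, their expected number at $o$ is at most $\sum_{k\ge3}u^{k-1}\rho^{-kR}P^{kR}(o,o)\le\sum_{k\ge3}u^{k-1}=o(1)$.
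\item Links with an endpoint of degree more than 64. By Markov's inequality, a given link is of this kind with conditional probability at most $16/64$.
\item Links whose geodesic meets the geodesic of a link with two other endpoints. By independence, this has conditional probability at most $4u(R+1)^2=o(1)$.
\end{itemize}
The remaining links form a forest on $U$, of expected degree at least $6-o(1)\ge4$. Let $\omega$ be the union of their geodesics. It is a FIID of density at most $4u(R+1)$. Pairwise adjacent edges of a forest share a vertex, so each vertex of $\omega$ lies on at most 64 of these geodesics.

Let $Y$ be a cut of $\omega$. The remaining links whose geodesics avoid $Y$ form a forest with finite components, which has expected degree at most 2. The expected number of remaining links at $o$ whose geodesics meet $Y$ is therefore at least $2u$. By mass transport, it is at most $128\,\P(o\in Y)$. Thus $\nh(\omega)\ge1/(256(R+1))$, while the density is at most $32(R+1)\rho^R$. Take $R=\lfloor1/(256\eta)\rfloor-1$.\QED

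\section{Using a random order of the bits}\label{s.reveal}

We take the IID source to be fair signs $b_i$, $i\in\Gamma\times\N$. A FIID is a {\bf block factor} if the event $\{o\in\omega\}$ depends on finitely many signs. For every FIID $\omega$ there are block factors $\omega'$ with $\P(o\in\omega\triangle\omega')$ arbitrarily small. By \eqref{e.lip}, it is enough to prove upper bounds on $\nh$ for block factors.

\begin{lemma}\label{l.p}
Let $\omega$ be a block factor of density $\eps=e^{-L}\in(0,1)$, let $F\subset\Gamma$ be finite, and let $K>0$. There are a subset $\omega^*\subset\omega$ and random probability measures $(p_x)_{x\in\omega^*}$ on $\Gamma$, jointly invariant with $\omega$, such that $p_x$ is supported within a bounded distance of $x$, and
\begin{itemize}
\item[{\rm (i)}] $\P(o\notin\omega^*\mid o\in\omega)\le\sqrt\eps+|F|e^{-K}$;
\item[{\rm (ii)}] $\|p_x-p_y\|_1\le8\sqrt{K/L}$ whenever $x,y\in\omega^*$ and $x^{-1}y\in F$;
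\item[{\rm (iii)}] $\E\big(\|p_o-p_y\|_1\1_{\{o,y\in\omega^*\}}\bigm| o\in\omega\big)\le6/\sqrt L$ for every $y\in\Gamma$.
\end{itemize}
\end{lemma}

\proofof{Lemma~\ref{l.p}} Order $\Gamma\times\N$ by independent uniform labels, and condition on this order $\prec$. Set
\[
u_x(i):=\E\big(b_i\bigm|(b_j)_{j\prec i},\ x\in\omega\big),
\]
with $u_x(i)=0$ if the earlier signs rule out $x\in\omega$. This is a discrete version of the F\"ollmer drift; see \cite{Leh}. It vanishes outside the finite block that determines $\{x\in\omega\}$. The chain rule for conditional probabilities gives
\begin{equation}\label{e.chain}
\prod_i\big(1+u_x(i)b_i\big)=1/\eps\qquad\text{on }\{x\in\omega\}.
\end{equation}
Under $\P(\,\cdot\mid x\in\omega)$, the partial products of $(1+u_x(i)b_i)/(1+u_x(i)^2)$ form a martingale of mean 1. Since $1+t^2\le e^{t^2}$, it follows that
\begin{equation}\label{e.long}
\E\big(e^{-\|u_x\|_2^2}\bigm|x\in\omega\big)\le\eps.
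\end{equation}

Next, let $u=\cos2\phi$ and $v=\cos2\psi$, with $\phi,\psi\in[0,\pi/2]$, and let $b$ be a fair sign. Since $|u-v|\le2|\sin(\phi-\psi)|$,
\[
\E\sqrt{(1+ub)(1+vb)}=\cos(\phi-\psi)\le\sqrt{1-(u-v)^2/4}\le e^{-(u-v)^2/8}.
\]
So the partial products of $\sqrt{(1+u_x(i)b_i)(1+u_y(i)b_i)}\,e^{(u_x(i)-u_y(i))^2/8}$ form a nonnegative supermartingale under $\P$. By \eqref{e.chain},
\begin{equation}\label{e.close}
\E\big(e^{\|u_x-u_y\|_2^2/8}\,\1_{\{y\in\omega\}}\bigm|x\in\omega\big)\le1.
\end{equation}

Let $\omega^*$ consist of those $x\in\omega$ for which $\|u_x\|_2^2\ge L/2$, and $\|u_x-u_y\|_2^2\le8K$ for all $y\in xF\cap\omega$. Then (i) follows from \eqref{e.long}, \eqref{e.close} and Markov's inequality. Put $p_x(\gamma):=\sum_ju_x(\gamma,j)^2/\|u_x\|_2^2$. For $x,y\in\omega^*$, Cauchy--Schwarz and the fact that projection onto a ball is a contraction give
\[
\|p_x-p_y\|_1\le2\Big\|\frac{u_x}{\|u_x\|_2}-\frac{u_y}{\|u_y\|_2}\Big\|_2\le\sqrt{8/L}\,\|u_x-u_y\|_2.
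\]
This implies (ii). With \eqref{e.close} and $t\le2e^{t^2/8}$, it also implies (iii).\QED

We turn measures into partitions by {\bf correlated sampling} \cite{KT}. Let $Z$ be a countable $\Gamma$-set, and take a unit intensity Poisson process of points $(z,h,t)\in Z\times\R_+\times\R_+$. For a probability measure $p$ on $Z$, let $\pick(p)$ be the first coordinate of the point with the least $t$ among those with $h<p(z)$. This rule is equivariant, and $\pick(p)$ has law $p$. By looking at the first point with $h<\max\{p(z),q(z)\}$, we see that
\begin{equation}\label{e.pick}
\P\big(\pick(p)\ne\pick(q)\big)\le\|p-q\|_1.
\end{equation}
Each round of sampling below uses a new, independent Poisson process.

\proofof{the bound \eqref{e.univ}} Apply Lemma~\ref{l.p} with $F=\emptyset$, and label $x\in\omega^*$ by $\pick(p_x)$. Each label is used finitely many times. We get a cut by deleting $\omega\setminus\omega^*$ and all vertices that have a neighbour with a different label. Hence $\nh(\omega)\le e^{-L/2}+6d/\sqrt L\le7d/\sqrt L$.\QED

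\proofof{Theorem~\ref{t.profile}} We may assume that $\eps<1$ and $A_G(\theta)<\infty$. Let $F_0$ and $(w_x)$ attain $A_G(\theta)$, and put $E=F_0F_0^{-1}$. First let $\omega$ be a block factor, and apply Lemma~\ref{l.p} with $F=ESE$ and $K=L/256$. The bound in (ii) is then $1/2$, and
\begin{equation}\label{e.bad}
\P(o\notin\omega^*\mid o\in\omega)\le(d+1)e^{4A_G(\theta)}\eps^{1/256}.
\end{equation}
For a jointly invariant partition of $\omega^*$ into finite pieces, let
\[
\beta:=\eps^{-1}\sum_{s\in S}\P\big(o,s\in\omega^*\text{ and they lie in different pieces}\big).
\]
We use two invariant operations on such partitions.

{\it Splitting.} In each piece $W$, choose a uniform vertex $v$. Label $x\in W$ by $\pick(v\cdot w_{v^{-1}x})\in xF_0$, and divide $W$ according to the labels. By \eqref{e.pick}, $\beta$ increases by at most $d\theta$. Any $x,y$ in the same new piece satisfy $x^{-1}y\in E$.

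{\it Merging.} After a splitting, choose a uniform representative in each piece, and let $r(x)$ be the representative of the piece of $x$. Partition $\omega^*$ according to the labels $\pick(p_{r(x)})$. The label of $x$ is within a bounded distance of $x$, so the new pieces are finite. Neighbours that were in one piece stay together. Neighbours $x,y$ that were in different pieces satisfy $r(x)^{-1}r(y)\in ESE$, so they are united with conditional probability at least $1/2$.

A splitting followed by a merging thus replaces $\beta$ by at most $(\beta+d\theta)/2$. Start from singletons, do this $k$ times, and finish with a splitting. The result has $\beta\le2d\theta+2^{-k}d$, and its pieces have size at most $|E|$. Delete $\omega\setminus\omega^*$ and the endpoints of the edges between different pieces. By \eqref{e.bad}, this cut satisfies the claimed bound up to $2^{-k}d$, and it leaves clusters of size at most $|E|$.

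A weak FIID is a weak limit of block factors $\omega_k$. Take the cut $Y_k$ of $\omega_k$ obtained with $k$ rounds, and pass to a subsequential weak limit of $(\omega_k,Y_k)$. The densities converge, and having all clusters of size at most $|E|$ is a closed condition. This proves the theorem.\QED

\proofof{Theorem~\ref{t.main}~(b)} We claim that $\Gamma$ acts isometrically on a metric space $X$, with a base point $z_0$, such that for some $C$ and all $R\ge1$:
\begin{itemize}
\item at most $e^{CR}$ elements $\gamma\in\Gamma$ satisfy $\dist(z_0,\gamma z_0)\le R$;
\item $X$ has a cover by sets of diameter at most $CR$, such that each ball of radius $R$ meets at most $C$ of them.
\end{itemize}
The second condition is finiteness of the Assouad--Nagata dimension at large scales. In the first case of (b), let $X$ be the ambient group. For a discrete subgroup of $\SL_n(\R)$, take the symmetric space. A finitely generated linear group over a global field embeds discretely in a finite product of groups $\SL_n$ over local fields, and we take the product of the associated symmetric spaces and buildings. Homogeneous Hadamard manifolds, Euclidean buildings and their finite products have finite Assouad--Nagata dimension \cite[Theorem 2.6 and Section 3]{LS}. The first condition follows from discreteness and the exponential bound on the volume of balls.

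Intersect the cover with the orbit $\Gamma z_0$. For each nonempty member $U$, choose $\gamma_U$ with $\gamma_Uz_0\in U$. Let $w_x$ be the normalization of
\[
\sum_U\big(1-\dist(xz_0,U)/R\big)_+\,\delta_{\gamma_U}.
\]
This sum has mass at least 1 and at most $C$ nonzero terms, so $\|w_x-w_{xs}\|_1=O(1/R)$. Moreover, $w_x$ is supported on $xF$, where $F=\{\gamma:\dist(z_0,\gamma z_0)\le(C+1)R\}$. Hence $A_G(\theta)=O(1/\theta)$.

By Theorem~\ref{t.profile} with $\theta=\eta/(4d)$, a weak FIID with $\nh\ge\eta$ has
\[
\log(1/\eps)\le1024\,A_G\big(\eta/(4d)\big)+256\log\big((2d+2)/\eta\big)=O(1/\eta).
\]
Part (a) and Proposition~\ref{p.compare} give the remaining inequalities.\QED

\proofof{Corollary~\ref{c.forest}} We may assume that $L=\log(1/\eps)$ is large. By approximating $\omega$ and restricting $H$, we may also assume that $\omega$ is a block factor. Repeat the proof of Theorem~\ref{t.profile}, counting only edges of $H$ in $\beta$. To split a piece $W$, root each tree of $H|_W$ at a uniform vertex, remove the edges whose depth is congruent to a uniform residue modulo $R$, and take the components. Now $\theta=1/R$, and $E$ is the ball of radius $2R$.

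Edges inside the pieces form finite trees, so they contribute at most 2 to the expected degree. Therefore
\[
\E(\deg_H(o)\mid o\in\omega)\le2+2d/R+2d\big(\sqrt\eps+(d+1)^{4R+1}\eps^{1/256}\big).
\]
Take $R=\lfloor L/(2048\log(d+1))\rfloor$.\QED

For part (c) we need a bound with the right dependence on the dimension. Suppose that $\Gamma$ acts by automorphisms on a disjoint union of trees $T_1,\dots,T_n$, possibly permuting them. Then it acts on $Z=\prod_iV(T_i)$. Assume that there is $z_0\in Z$ such that $z_0$ and $sz_0$ are at distance at most 2 in every coordinate, for all $s\in S$.

\begin{lemma}\label{l.trees}
In this setting, let $\omega$ be a block factor of density $e^{-L}$, with $L\ge L_0(d)$. There are $\omega^*\subset\omega$ and probability measures $(\mu_x)_{x\in\omega^*}$ on $Z$, jointly invariant with $\omega$, such that $\P(o\notin\omega^*\mid o\in\omega)\le1/L$, each $\mu_x$ is supported within a bounded distance of $xz_0$, and
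\[
\|\mu_x-\mu_y\|_1\le C_d\sqrt n\,(\log L)/L\qquad\text{for all neighbours }x,y\in\omega^*.
\]
\end{lemma}

\proofof{Lemma~\ref{l.trees}} Apply Lemma~\ref{l.p} with $K=L/4096$ and $F$ the ball of radius $R=\lfloor K/(2\log(d+1))\rfloor$. The bound in (i) is less than $1/L$, and the bound in (ii) is $1/8$.

Fix one tree $T$. Write $\bar x$ for the $T$-coordinate of $xz_0$, and $\bar p_x$ for the image of $p_x$ under $\gamma\mapsto\bar\gamma$. For $U\subset V(T)$ and $x\in\omega^*$, put
\[
\tilde p_x(U):=\sup_{y\in\omega^*}\big(\bar p_y(U)-\dist_G(x,y)/R\big).
\]
This is $(1/R)$-Lipschitz in $x$, and $\bar p_x(U)\le\tilde p_x(U)\le\bar p_x(U)+1/8$. For $v\in V(T)$, let $B$ range over the branches at $v$, that is, the components of $T\setminus\{v\}$, and define
\[
a_x(v):=\Big(\min\Big\{2-\frac{\dist(\bar x,v)}R,\ \inf_B\Big[\tilde p_x(T\setminus B)+\frac{\dist(\bar x,B\cup\{v\})}R\Big]\Big\}-\frac14\Big)_+.
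\]
For neighbours $x,y$ we have $\|a_x-a_y\|_\infty\le3/R$.

We claim that $\max a_x\ge1/4$. Take a median of $\bar p_x$, a vertex at which all branches have mass at most $1/2$. If it is within distance $R$ of $\bar x$, use it as $v$. Otherwise, let $v$ be $R$ steps from $\bar x$ towards the median. The branch at $v$ containing $\bar x$ has mass at most $1/2$, and for every other branch the distance term equals 1. The claim follows.

Also, the support of $a_x$ has at most $15R$ vertices. Indeed, suppose that $v\ne\bar x$ and $a_x(v)>0$. Then $\dist(\bar x,v)<2R$, and the branch $B$ containing $\bar x$ has $\bar p_x(T\setminus B)>1/8$. These sets $T\setminus B$ are disjoint for vertices $v$ at the same distance from $\bar x$, so each distance occurs at most 7 times.

Let $k=\lceil\log(15R)\rceil$. H\"older's inequality and the last two paragraphs give
\[
\|a_x^{k-1}\|_2\le(15R)^{1/(2k)}\|a_x\|_{2k}^{k-1}\le7\|a_x^k\|_2.
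\]
For neighbours, $|a_x^k-a_y^k|\le(3k/R)(a_x^{k-1}+a_y^{k-1})$ pointwise. So the unit vectors $\zeta_x^T:=a_x^k/\|a_x^k\|_2$ satisfy $\|\zeta_x^T-\zeta_y^T\|_2\le84k/R$.

Let $\mu_x$ be the product of the measures $(\zeta_x^{T_i})^2$. The construction is equivariant. Applying $1-\prod t_i\le\sum(1-t_i)$ to the inner products $t_i=\langle\zeta_x^{T_i},\zeta_y^{T_i}\rangle\in[0,1]$, we get
\[
\|\mu_x-\mu_y\|_1\le2\Big\|\bigotimes_i\zeta_x^{T_i}-\bigotimes_i\zeta_y^{T_i}\Big\|_2\le168\sqrt n\,k/R,
\]
as required.\QED

\section{Using products of trees}\label{s.trees}

In this section, $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. We need two families of groups.

Let $D=\langle s_1,s_2\rangle$ be the infinite dihedral group, whose Cayley graph is a line. For a large integer $m$, let $W_m$ be generated by involutions $f_\delta$, $\delta\in D$, subject to the relations that $f_\delta$ and $f_{\delta'}$ commute when $\dist(\delta,\delta')<m$. The group $\Lambda_m:=W_m\rtimes D$ is generated by the set of involutions $S_0=\{f_o,s_1,s_2\}$. For a segment $J\subset D$ of $m$ vertices, put $V_J=\langle f_\delta:\delta\in J\rangle\cong\Z_2^m$. We use three facts.
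\begin{itemize}
\item[($\Lambda$1)] {\it There is a finitely supported unit vector $\xi\ge0$ in $\ell^2(\Lambda_m)$ with $\|\xi-\xi(\cdot\,s)\|_2\lesssim1/m$ for $s\in S_0$.} Fix $J$, and normalize the function that equals $\dist(\delta,D\setminus J)$ at $w\delta$ for $w\in V_J$, $\delta\in D$, and vanishes elsewhere. Right multiplication by $f_o$ preserves it, while $s_1,s_2$ move $\delta$ by one step.
\item[($\Lambda$2)] {\it Every finitely supported $\varphi$ on $\Lambda_m$ satisfies $\|\varphi\|_1\lesssim m\sum_{s\in S_0}\|\varphi-\varphi(\cdot\,s)\|_1$.} The three elements $f_\delta$ with $\dist(o,\delta)\in\{0,m\}$ have length at most $2m+1$ and generate $\Z_2*\Z_2*\Z_2$. Apply the isoperimetric inequality of the 3-regular tree on each left coset.
\item[($\Lambda$3)] {\it $\Lambda_m$ acts on a locally finite tree with finite stabilizers, and $S_0$ moves a base vertex by at most 2.} The group $W_m$ is the amalgam of the groups $V_J$ along the line of segments $J$. Its Bass--Serre tree has vertices $(J,wV_J)$, and $D$ acts on it compatibly. Take the base vertex $(J,V_J)$, with $o$ a middle vertex of $J$.
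\end{itemize}

The second family consists of the groups $\SL_3(\F_2[X]/(X^j))$, $j\ge2$, of orders $168\cdot256^{j-1}$. Each is generated by 12 involutions, the elementary matrices with entry $1$ or $X$. They form an expander family, because $\SL_3(\F_2[X])$ has property (T); see \cite{BHV}.

For members $Q,Q'$ of this family, of orders $n$ and $N$, let
\[
B:=(\Lambda_m\wr Q)\times(\Z_2\wr Q').
\]
Write its elements as $(v,q,q')$, where $v=(x,y)\in\Lambda_m^Q\times\Z_2^{Q'}$ is called the {\it site}. Let $v^{q,s}=(x^{q,s},y)$ be obtained by replacing $x_q$ with $x_qs$, and let $v^{q'}$ be obtained by flipping $y_{q'}$. The group $B$ is generated by 28 involutions. Three of them change $v$ to $v^{q,s}$ for $s\in S_0$, one changes $v$ to $v^{q'}$, and 24 move $q$ or $q'$.

\begin{proposition}[Sparse and thick percolations]\label{p.block}
Let $m$ be large and $n\le m^2$. For all large enough $N$, this Cayley graph of $B$ has a FIID $\omega$ with density at most $\exp(-m\sqrt n/2)$ and $\nh(\omega)\gtrsim1/m$.
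\end{proposition}

\proofof{Proposition~\ref{p.block}} Set
\[
\lambda=(m\sqrt n)^{1/2}\le m,\qquad\rho=1-\lambda^{-2},\qquad I=[\lambda,\lambda+1/\lambda].
\]
For $\gamma,\gamma'\in\Lambda_m$, let $r(\gamma,\gamma')=\sum_z\xi(z\gamma)\xi(z\gamma')$. Let $X$ be the centred Gaussian field on the sites with
\[
\E\,X(x,y)X(x',y')=\rho^{|y-y'|}\prod_{q\in Q}r(x_q,x'_q),
\]
where $|\cdot|$ is the Hamming weight. Viewed on $B$, this covariance is invariant and has finite range. Applying its operator square root to IID Gaussians realizes $X$ as a FIID. Put $\chi(v)=\1_{\{X(v)\in I\}}$ and $\omega=\{(v,q,q'):\chi(v)=1\}$. Its density satisfies $\eps\le e^{-\lambda^2/2}$.

We will sum each piece of a partition of $\omega$ over $y$, and apply ($\Lambda$2) to the result. Edges that leave $\omega$ cause an error term. The first two steps write this error as the divergence of a bounded flow inside $\omega$.

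\medskip\noindent{\it Step 1: a Gaussian inequality.} Fix $s\in S_0$ and put $r=r(o,s)$, so that $1-r\lesssim m^{-2}$ by ($\Lambda$1). Let $\pi_s=\P(\chi(v^{q,s})=1\mid\chi(v)=1)$. For $\sigma\in\{\pm1\}^Q$, define
\[
\Phi_{s,\sigma}(v):=\chi(v)\,\frac1n\sum_{q\in Q}\sigma_q\big(\chi(v^{q,s})-\pi_s\big).
\]
If $r=1$, then $\pi_s=1$ and $\Phi_{s,\sigma}=0$, and the flow in Step 2 can be taken to be zero. Otherwise, write $X(v^{q,s})=rX(v)+\sqrt{1-r^2}\,g_q(v)$. By the product form of the covariance, $Z(v):=(X(v),g(v))$ is a standard Gaussian vector in $\R^{1+n}$. We regard $\Phi=\Phi_{s,\sigma}$ as a function of this vector.

The law $\nu$ of $X(v)$ conditioned on $I$ has density $\asymp\lambda$ on $I$. With $t=\lambda\sqrt{1-r^2}\lesssim1$, on the event $\chi(v)=1$ we have $\lambda(X(v^{q,s})-X(v))=t(g_q-\kappa)$, where $\kappa\in[0,2t]$ depends only on $X(v)$. Considering the case that $X(v)$ is in the middle third of $I$, we obtain $\pi_s\gtrsim1$.

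Let $Z=(X,g)$ and $Z'=(X',g')$ be $\rho$-correlated standard Gaussian vectors. We claim that every bounded measurable $\varphi$ satisfies
\begin{equation}\label{e.gauss}
\big|\E\,\varphi(Z)\Phi(Z)\big|\lesssim\E\big(|\varphi(Z)-\varphi(Z')|\,\1_{\{X,X'\in I\}}\big).
\end{equation}

We have $\lambda^{-2}\le1-\rho^2\le2\lambda^{-2}$, and $|h'-\rho h|\le3/\lambda$ for $h,h'\in I$. So on $I^2$, the law of $(X,X')$ dominates a constant multiple of $\eps\,\nu\otimes\nu$. Let $H,H'\sim\nu$ be independent of each other and of $(g,g')$. Then the right side of \eqref{e.gauss} is $\gtrsim\eps\Delta$, where $\Delta:=\E|\varphi(H,g)-\varphi(H',g')|$.

Let $\bar\varphi(g)$ and $\bar\Phi(g)$ be the averages of $\varphi(H,g)$ and $\Phi(H,g)$ over $H$. By Jensen's inequality, both $\E|\varphi(H,g)-\bar\varphi(g')|$ and $\E|\bar\varphi(g)-\bar\varphi(g')|$ are at most $\Delta$. As $|\Phi|\le1$, the left side of \eqref{e.gauss} is at most $\eps(2\Delta+|\E\,\bar\varphi\bar\Phi|)$. It remains to show that
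\begin{equation}\label{e.gauss2}
|\E\,\bar\varphi(g)\bar\Phi(g)|\lesssim\E|\bar\varphi(g)-\bar\varphi(g')|.
\end{equation}

The function $z\mapsto\P(rH+\sqrt{1-r^2}\,z\in I)$ has Lipschitz constant $\lesssim\lambda/m$. Hence $\bar\Phi$ has Euclidean Lipschitz constant $\lesssim\lambda/(m\sqrt n)=1/\lambda$. It also has mean zero, and $|\bar\Phi|\le1$. By decomposing $\bar\varphi$ into level sets and taking complements, we may assume that $\bar\varphi=\1_A$, where $A$ has Gaussian measure $p\in(0,1/2]$. Let $z\ge0$ satisfy $\P(g_1\ge z)=p$, for a coordinate $g_1$ of $g$. By Gaussian concentration, the left side of \eqref{e.gauss2} is
\[
\lesssim p\min\big\{1,\sqrt{\log(1/p)}/\lambda\big\}\lesssim p\min\{1,(1+z)/\lambda\}.
\]
Borell's theorem \cite{Bor} says that half-spaces minimize $\P(g\in A,\,g'\notin A)$ among sets of a given measure. So the right side of \eqref{e.gauss2} is at least
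\[
\P(g_1\ge z>g_1')\ge\P(z\le g_1\le z+1/\lambda)\,\P(g_1<-1)\gtrsim p\min\{1,(1+z)/\lambda\}.
\]
This proves \eqref{e.gauss2}, and hence \eqref{e.gauss}.

\medskip\noindent{\it Step 2: flows.} By \eqref{e.gauss} and the Hahn--Banach theorem in $L^1$, there is a function $\Theta_0$ with $|\Theta_0|\lesssim\1_{\{X,X'\in I\}}$ such that $\E\,\varphi(Z)\Phi(Z)=\E\,(\varphi(Z)-\varphi(Z'))\Theta_0(Z,Z')$ for all $\varphi$. The function $\Theta_{s,\sigma}(z,z'):=\Theta_0(z,z')-\Theta_0(z',z)$ is antisymmetric and obeys the same bound. By exchangeability, $\E(\Theta_{s,\sigma}(Z,Z')\mid Z)=\Phi_{s,\sigma}(Z)$.

The covariance formula shows that the vectors $Z(v^{q'})-\rho Z(v)$, $q'\in Q'$, are independent of each other and of $Z(v)$. Thus, given $Z(v)$, the $Z(v^{q'})$ are independent $\rho$-correlated copies of it. Define
\[
e(v):=\sum_{s,\sigma}\Big|\Phi_{s,\sigma}(v)-\frac1N\sum_{q'}\Theta_{s,\sigma}\big(Z(v),Z(v^{q'})\big)\Big|,
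\]
where in each term $Z$ is the vector belonging to $s$. A conditional variance bound gives $\E\,e(v)\lesssim2^n/\sqrt N$.

\medskip\noindent{\it Step 3: cuts.} Let $Y$ be a cut of $\omega$. Partition $\omega$ into the clusters of $\omega\setminus Y$ and the singletons of $Y$. Fix a piece $W$. Let $\varphi(v)$ be the fraction of pairs $(q,q')$ with $(v,q,q')\in W$; note that $\varphi\le\chi$. Let $\partial$ be the number of vertices of $W$ with a neighbour in $\omega\setminus W$, divided by $nN$.

Over each site with $\chi(v)=1$, the whole expander $Q\times Q'$ lies in $\omega$. Therefore
\[
\frac1{nN}\sum_{v,q,q'}\big|\1_W(v,q,q')-\varphi(v)\big|\lesssim\partial.
\]
The triangle inequality along the edges that change the site then gives
\begin{equation}\label{e.grad}
\frac1n\sum_{v,q,s}\chi(v)\chi(v^{q,s})\big|\varphi(v)-\varphi(v^{q,s})\big|+\frac1N\sum_{v,q'}\chi(v)\chi(v^{q'})\big|\varphi(v)-\varphi(v^{q'})\big|\lesssim\partial.
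\end{equation}

With $v=(x,y)$, put
\[
\Psi(x):=\sum_y\varphi(v),\qquad\mathcal E(x,q,s):=\sum_y\varphi(v)\big(\chi(v^{q,s})-\pi_s\big).
\]
Since $s$ is an involution,
\[
\pi_s\big(\Psi(x)-\Psi(x^{q,s})\big)=\sum_y\chi(v)\chi(v^{q,s})\big(\varphi(v)-\varphi(v^{q,s})\big)-\mathcal E(x,q,s)+\mathcal E(x^{q,s},q,s).
\]
For fixed $x$ and $s$, let $\sigma_q$ be the sign of $\mathcal E(x,q,s)$. By the antisymmetry of $\Theta_{s,\sigma}$,
\begin{align*}
\frac1n\sum_q|\mathcal E(x,q,s)|&=\sum_y\varphi(v)\Phi_{s,\sigma}(v)\\
&\le\sum_y\varphi(v)e(v)+\frac1{2N}\sum_{y,q'}\big(\varphi(v)-\varphi(v^{q'})\big)\Theta_{s,\sigma}\big(Z(v),Z(v^{q'})\big).
\end{align*}
Apply ($\Lambda$2) to $\Psi$ in each coordinate $q$, and average over $q$. The last two displays, \eqref{e.grad} and $\pi_s\gtrsim1$ yield
\[
\sum_v\varphi(v)\lesssim\frac mn\sum_{x,q,s}\big|\Psi(x)-\Psi(x^{q,s})\big|\lesssim m\Big(\partial+\sum_v\varphi(v)e(v)\Big).
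\]
This holds for every piece $W$, all pieces are finite, and the vertices counted by $\partial$ are within distance 1 of $Y$. Mass transport for the finite index subgroup $\Lambda_m^Q\times\Z_2^{Q'}$, under which $e$ is equivariant, now gives
\[
\eps\lesssim m\big(\P(o\in Y)+2^n/\sqrt N\big).
\]
Since $\eps$ does not depend on $N$, we get $\P(o\in Y)\gtrsim\eps/m$ for all large $N$.\QED

\proofof{Theorem~\ref{t.main}~(c)} By Proposition~\ref{p.compare}, it suffices to treat $c(G,\eta)$.

\medskip\noindent{\it The group.} Let $k$ range over all large integers, and put $m_k=2^{k^2}$. Choose $n_k\le m_k^2$ among the orders of our expanders, with $n_k\asymp m_k^{2\alpha-2}$. Let $B_k$ be a group given by Proposition~\ref{p.block} for $m_k$ and $n_k$, with generators $g_{k,1},\dots,g_{k,28}$. Put $\ell_{k,i}=2^{28k+i}$ and $\ell_k=2^{28k+29}$. Note that $\ell_k=m_k^{o(1)}$ and $m_{k+1}=m_k^{1+o(1)}$.

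Let $\Gamma_k:=B_k^{\Z/\ell_k}\rtimes\Sym(\Z/\ell_k)$. Let $\Gamma\le\Z\times\prod_k\Gamma_k$ be generated by the following elements and their inverses, and let $G$ be the Cayley graph:
\begin{itemize}
\item $t$, which is 1 in $\Z$, and the cyclic shift by 1 in each $\Gamma_k$;
\item $\tau$, which is 0 in $\Z$, and the transposition $(0\ 1)$ in each $\Gamma_k$;
\item $h_i$ for $1\le i\le28$, which is 0 in $\Z$, and $g_{k,i}$ placed in coordinate $\ell_{k,i}$ in each $\Gamma_k$.
\end{itemize}

\noindent{\it Lower bound on $\log(1/c)$.} In $\Gamma_j$, the element $t^{-\ell_{k,i}}h_it^{\ell_{k,i}}$ is $g_{j,i}$ placed in coordinate $\ell_{j,i}-\ell_{k,i}$ modulo $\ell_j$. This coordinate is even, and it is zero only for $j=k$. So the commutator of this element with $\tau$ is trivial outside $\Gamma_k$. In $\Gamma_k$, it is $g_{k,i}$ placed in both coordinates 0 and 1. These 28 commutators are words of length $O(\ell_k)$, and they generate a copy of $B_k$ in $\Gamma$. In particular, $\Gamma$ is nonamenable.

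Let $\Pi\subset\Gamma$ be the set of all prefixes of these words, so $|\Pi|\lesssim\ell_k$. Run the factor map of Proposition~\ref{p.block} on every left coset of $B_k$. This gives a FIID $\omega_0$ on $\Gamma$, of density $\eps\le\exp(-m_k\sqrt{n_k}/2)$. Let $\omega=\omega_0\Pi$, whose density is at most $|\Pi|\eps$.

If $Y$ is a cut of $\omega$, then $\omega_0\cap Y\Pi^{-1}$ restricts to a cut of the percolation on $B_k$. Hence $|\Pi|\,\P(o\in Y)\gtrsim\eps/m_k$. It follows that
\[
\nh(\omega)\gtrsim\frac1{m_k|\Pi|^2}=m_k^{-1-o(1)},\qquad\log\frac1{\P(o\in\omega)}\gtrsim m_k^\alpha.
\]
As $m_{k+1}=m_k^{1+o(1)}$, we get $\log(1/c(G,\eta))\ge\eta^{-\alpha+o(1)}$.

\medskip\noindent{\it Upper bound on $\log(1/c)$.} We can write $\Gamma_j=\Lambda_{m_j}^{I_j}\rtimes K_j$, where $|I_j|=\ell_jn_j$ and the finite group $K_j$ acts by permuting coordinates. Each generator of $\Gamma$ projects either into $K_j$, or to an element of $S_0$ in a single coordinate. By ($\Lambda$3), $\Gamma_j$ acts with finite stabilizers on a product of $|I_j|$ locally finite trees, in the manner required by Lemma~\ref{l.trees}. By ($\Lambda$1),
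\[
\Xi_j(z\kappa):=|K_j|^{-1}\prod_{i\in I_j}\xi(z_i)^2\qquad\big(z\in\Lambda_{m_j}^{I_j},\ \kappa\in K_j\big)
\]
is a finitely supported probability measure on $\Gamma_j$, with $\|\Xi_j-\Xi_j(\cdot\,s)\|_1\lesssim1/m_j$ for each generator $s$ of $\Gamma$.

Let $\omega$ be a block factor of density $e^{-L}$, with $L$ large, and let $k$ be maximal with $m_k\le L^{1/\alpha}$. Apply Lemma~\ref{l.trees} to the trees of all the $\Gamma_j$ with $j\le k$. Their number is $L^{2-2/\alpha+o(1)}$. Write $x_\Z$ and $x_j$ for the coordinates of $x\in\Gamma$, and put $T=\lceil L\rceil$. Give each $x\in\omega^*$ a list of labels, by correlated sampling from each of the following measures:
\begin{itemize}
\item the measure $\mu_x$;
\item for every $j>k$, the measure $\gamma\mapsto\Xi_j(\gamma^{-1}x_j)$ on $\Gamma_j$;
\item the uniform measure on $\{x_\Z+1,\dots,x_\Z+T\}\subset\Z$.
\end{itemize}
By \eqref{e.pick}, two neighbours get different lists with conditional probability at most
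\[
L^{-1/\alpha+o(1)}+O\Big(\sum_{j>k}\frac1{m_j}\Big)+\frac2T=L^{-1/\alpha+o(1)}.
\]
Delete $\omega\setminus\omega^*$ and every vertex that has a neighbour with a different list. We check that this is a cut.

Let $x'$ range over the remaining cluster of a vertex $x$. The first two kinds of labels confine $x^{-1}x'$ to a finite set in each single factor $\Gamma_j$. By the last label, $x^{-1}x'$ is given by a word all of whose prefixes have $\Z$-coordinate in $(-T,T)$. Hence $x^{-1}x'\in\bigcup_{|a|<T}Ht^a$, where $H$ is generated by the elements $t^a\tau t^{-a}$ and $t^ah_it^{-a}$ with $|a|<T$.

There is $j_0=j_0(T)$ such that, in every $\Gamma_j$ with $j\ge j_0$, these generators of $H$ are the transpositions $(a\ \,a+1)$, together with involutions placed in pairwise distinct coordinates outside $[-T,T]$. The image of $H$ in $\prod_{j\ge j_0}\Gamma_j$ is therefore a quotient of the finite group $\Sym(2T)\times\Z_2^{28(2T-1)}$. Only finitely many other factors remain, so the cluster is finite.

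Thus $\nh(\omega)\le L^{-1/\alpha+o(1)}$ uniformly over block factors, and by \eqref{e.lip} over all FIIDs. This says that $\log(1/c(G,\eta))\le\eta^{-\alpha+o(1)}$.\QED

\begin{thebibliography}{JMPW25}
\small

\bibitem[ALW01]{ALW} N.~Alon, A.~Lubotzky and A.~Wigderson. Semi-direct product in groups and zig-zag product in graphs: connections and applications. {\it Proc.\ FOCS}, 2001.

\bibitem[B+08]{Barak} B.~Barak, M.~Hardt, I.~Haviv, A.~Rao, O.~Regev and D.~Steurer. Rounding parallel repetitions of unique games. {\it Proc.\ FOCS}, 2008.

\bibitem[BHV08]{BHV} B.~Bekka, P.~de la Harpe and A.~Valette. {\it Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem[Bor85]{Bor} C.~Borell. Geometric bounds on the Ornstein--Uhlenbeck velocity process. {\it Z.\ Wahrsch.\ Verw.\ Gebiete} 70, 1985.

\bibitem[BZ21]{BZ} J.~Brieussel and T.~Zheng. Speed of random walks, isoperimetry and compression of finitely generated groups. {\it Ann.\ of Math.} 193, 2021.

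\bibitem[BDS07]{BDS} S.~Buyalo, A.~Dranishnikov and V.~Schroeder. Embedding of hyperbolic groups into products of binary trees. {\it Invent.\ Math.} 169, 2007.

\bibitem[CI10]{ChI} I.~Chifan and A.~Ioana. Ergodic subequivalence relations induced by a Bernoulli action. {\it Geom.\ Funct.\ Anal.} 20, 2010.

\bibitem[CHV20]{CHV} E.~Cs\'oka, V.~Harangi and B.~Vir\'ag. Entropy and expansion. {\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 56, 2020.

\bibitem[CMP25]{CMP} E.~Cs\'oka, P.~Mester and G.~Pete. Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations. arXiv:2512.07740.

\bibitem[Fr25]{Fr} M.~Fr\c{a}czyk. Infinitesimal containment and sparse factors of iid. arXiv:2512.09301.

\bibitem[Hum17]{Hume} D.~Hume. Embedding mapping class groups into finite products of trees. {\it Groups Geom.\ Dyn.} 11, 2017. arXiv:1207.2132.

\bibitem[JMPW25]{JMPW} H.~Jard\'on-S\'anchez, S.~Mellick, A.~Poulin and K.~Wr\'obel. Exactness and the topology of the space of invariant random equivalence relations. Preprint, 2025.

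\bibitem[KT02]{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships. {\it J.\ ACM} 49, 2002.

\bibitem[LS05]{LS} U.~Lang and T.~Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. {\it Int.\ Math.\ Res.\ Not.}, 2005. arXiv:math/0410048.

\bibitem[Leh13]{Leh} J.~Lehec. Representation formula for the entropy and functional inequalities. {\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 49, 2013.

\bibitem[LP16]{LP} R.~Lyons and Y.~Peres. {\it Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem[LS99]{LySch} R.~Lyons and O.~Schramm. Indistinguishability of percolation clusters. {\it Ann.\ Probab.} 27, 1999.

\bibitem[Neu37]{Neu} B.~H.~Neumann. Some remarks on infinite groups. {\it J.\ London Math.\ Soc.} 12, 1937.

\bibitem[Now07]{Now} P.~W.~Nowak. On exactness and isoperimetric profiles of discrete groups. {\it J.\ Funct.\ Anal.} 243, 2007.

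\bibitem[Raz11]{Raz} R.~Raz. A counterexample to strong parallel repetition. {\it SIAM J.\ Comput.} 40, 2011.

\end{thebibliography}

\end{document}
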